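\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\dis}{\displaystyle}
\newcommand{\ole}{\preccurlyeq}
\newcommand{\oge}{\succcurlyeq}

\begin{document}

\title[Bieberbach polynomials and reflection at cusps]
{A short proof of the convergence of Bieberbach polynomials
in domains with interior cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{30E10, 41A10, 30C40}
\keywords{Bieberbach polynomials, conformal mapping, cusps,
Cauchy transform}

\begin{abstract}
Andrievskii and Pritsker proved that Bieberbach polynomials converge
uniformly, at the rate $q^{n^r}$, in domains bounded by quasianalytic
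arcs that meet at outward pointing cusps of power type. We give a short
proof of their theorem in its full generality. The conformal mapping is
not continued outside the domain, and no approximating polynomials are
constructed. Instead, we reflect the Cauchy transform of an area
orthonormal polynomial into the domain and integrate it along the axes
of the cusps.
\end{abstract}
\maketitle

\section{Introduction}

Fix a point $z_0$ in a bounded Jordan domain $G$ with boundary $L$. We
write
$$\|f\|_2:=\left(\iint_G|f(z)|^2\,dxdy\right)^{1/2}
\quad\mbox{and}\quad \|f\|_\infty:=\sup_{z\in G}|f(z)|.$$
Let $\varphi$ map $G$ conformally onto a disk $\{|\xi|<R_0\}$, with
$\varphi(z_0)=0$ and $\varphi'(z_0)=1$. By Carath\'eodory's theorem,
$\varphi$ and $\psi:=\varphi^{-1}$ extend to homeomorphisms of the
closures. Among the polynomials $Q$ of degree at most $n$ with
$Q(z_0)=0$ and $Q'(z_0)=1$, exactly one minimizes $\|Q'\|_2$. This is
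the Bieberbach polynomial $B_n$.

The polynomials $B_n$ always tend to $\varphi$ inside $G$, but their
behavior on $\ov G$ depends on the boundary. Keldysh \cite{Ke} proved
uniform convergence for sufficiently smooth $L$, and showed that a
single singular point may destroy it. Andrievskii established uniform
convergence for all quasidisks \cite{An1} and for some domains with
zero angles \cite{An2}; see also Pritsker \cite{Pr1}. Piecewise
quasianalytic boundaries were introduced by Andrievskii and Gaier
\cite{AG}. For such boundaries with outward pointing cusps of power
type, Andrievskii and Pritsker \cite{AP} obtained the rate $q^{n^r}$,
where $0<q,r<1$. They continue $\varphi$ to a larger domain, split its
Cauchy integral along a level curve of the exterior conformal mapping,
and approximate the pieces. The same scheme was later applied to Julia
polynomials in \cite{Pr2}, and we are not aware of a different proof.
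The purpose of this note is to give a simpler one.

We work with the polynomials $K_n$, $\deg K_n=n$, that are orthonormal
with respect to the area measure on $G$. The following formulas are
classical, see \cite[Chap.~I]{Ga}. The Fourier coefficients of
$\varphi'$ are
\begin{equation}\label{coef}
\iint_G\varphi'(z)\ov{K_n(z)}\,dxdy=\pi R_0^2\,\ov{K_n(z_0)},
\end{equation}
and, with $I_k(z):=\int_{z_0}^zK_k(t)\,dt$, we have for $z\in G$ that
\begin{equation}\label{series}
B_n(z)=\frac{\dis\sum_{k=0}^{n-1}\ov{K_k(z_0)}\,I_k(z)}
{\dis\sum_{k=0}^{n-1}|K_k(z_0)|^2},\qquad
\varphi(z)=\frac{\dis\sum_{k=0}^{\infty}\ov{K_k(z_0)}\,I_k(z)}
{\dis\sum_{k=0}^{\infty}|K_k(z_0)|^2}.
\end{equation}
Thus the main task is to show that the numbers $K_n(z_0)$ are small. We
do this by one change of contour in an integral of the Cauchy transform
of $K_n$.

The tools themselves are familiar. Expressing orthogonality as the decay
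of a Cauchy transform at infinity underlies the work of Its and
Takhtajan \cite{IT} and Hedenmalm \cite{He}. The reflection in a
quasianalytic arc is the one used in \cite{AP}, but we apply it to a
function defined outside $G$. Inward reflection occurs in the study of
$K_n$ for analytic boundaries in \cite{GPSS}, and for certain corners in
\cite{MW}.

\section{Convergence Results}

We recall the setting of \cite{AP}. An arc is {\it quasianalytic} if it
has the form $\tau([-1,1])$, where $\tau$ maps the unit disk $D$
conformally onto a quasidisk. We assume throughout that $L$ consists of
finitely many such arcs, called the {\it sides} of $G$, and that adjacent
sides meet at {\it $x^p$-type interior zero angles}, or {\it cusps}. The
latter means the following. In suitable Cartesian coordinates $z=x+iy$,
and within a small disk $N$ centered at the joint point $z=0$, the two
sides satisfy $x\ge0$ and
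\begin{equation}\label{cusp}
c_1x^P\le y\le c_2x^p,\qquad -c_2x^p\le y\le-c_1x^P,
\end{equation}
respectively, where $P\ge p>1$ and $c_1,c_2>0$. The angle is interior in
the sense that
\begin{equation}\label{horn}
G\cap N\subset\{x+iy:\ x>0,\ |y|\le c_2x^p\}.
\end{equation}
We may suppose that $N$ meets no other side, and that the same
$p,P,c_1,c_2$ serve for all cusps.

\begin{thm}[{\cite[Theorem 2.1]{AP}}]\label{thm1}
Let $G$ be bounded by finitely many quasianalytic arcs that meet at
$x^p$-type interior zero angles. Then
\begin{equation}\label{main}
\|\varphi-B_n\|_\infty\le C\,q^{n^r},\quad n\in\N,
\end{equation}
where $C>0$ and $q,r\in(0,1)$ do not depend on $n$.
\end{thm}

We deduce this from an estimate at the single point $z_0$.

\begin{thm}\label{thm2}
Under the same assumptions, there are $C,c>0$ and $r\in(0,1)$ such that
\begin{equation}\label{decay}
|K_n(z_0)|\le C\exp(-cn^r),\quad n\in\N.
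\end{equation}
\end{thm}

\begin{rem}
Besides elementary function theory and (\ref{coef})--(\ref{series}), we
use only the textbook distortion properties of quasiconformal mappings
and Markov's inequality for continua. They are stated at the beginning
of Section 4, and neither concerns cusps. The proof in \cite{AP} needs
the same distortion properties. It also relies on a distortion theorem
involving moduli of curve families, a quantitative Bernstein--Walsh
theorem, Loewner's estimate for level curves, a theorem on the H\"older
continuity of the exterior mapping, and a polynomial inequality for
domains with cusps. None of these five results is assumed here. The
divergence example of \cite{AP} is a separate result, which we do not
discuss.
\end{rem}

\section{Reflection and Conformal Mappings at a Cusp}

Set $\Omega:=\ov\C\setminus\ov G$, and let $\Phi$ map $\Omega$
conformally onto the exterior of $D$, with $\Phi(\infty)=\infty$. The
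distance from a point $z$ to a set $E$ is denoted by $d(z,E)$.

The geometric observation behind the proof is that a cusp is thin enough
to be reflected {\it as a whole} in either of its sides, and that its
image lies outside $G$.

\begin{lem}\label{lem1}
For each side $\ell$ there exist a Jordan domain $U\subset G$ and a
continuous mapping $z\mapsto z^*$ of $\ov U$ into $\C$ with the following
properties. The domain $U$ contains all points of $G$ sufficiently close
to $\ell$, and $z_0\notin\ov U$. The mapping fixes each point of $\ell$
and takes $U$ anticonformally into $\Omega$. Moreover, for some $b,c>0$,
\begin{equation}\label{green}
\log|\Phi(z^*)|\ge c\,d(z,\partial U)^b,\quad z\in U.
\end{equation}
\end{lem}

We shall need the size of $\varphi'$ only on the {\it axis} of a cusp,
by which we mean the positive $x$-axis of the coordinates in
(\ref{cusp}). The following weak form of \cite[Theorem 3.1]{AP} is
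enough, and it comes directly from the maximum principle.

\begin{lem}\label{lem2}
Let $\alpha:=(p-1)/2$. There are $C,c>0$ such that all points $x$ of the
axis sufficiently close to the cusp belong to $G$ and satisfy
\begin{equation}\label{flat}
d(x,L)\ge c\,x^P\quad\mbox{and}\quad
|\varphi'(x)|\le C\exp\left(-x^{-\alpha}/2\right).
\end{equation}
\end{lem}

\section{Proofs}

The letters $C$ and $c$ stand for positive constants that depend only on
$G$ and $z_0$, and may change from line to line. We abbreviate $X\le CY$
to $X\ole Y$ or $Y\oge X$.

Let $\ell=\tau([-1,1])$ be a side. As in \cite{AP}, we take $\tau(D)$ to
be bounded; this can always be arranged by restricting $\tau$ to a thin
symmetric circular lens with vertices $\pm1$ and reparametrizing. Then
$\tau$ extends to a quasiconformal homeomorphism of $\C$
\cite[Chap.~II]{LV}. Every such homeomorphism is locally H\"older
continuous together with its inverse, and is quasisymmetric
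\cite[Chap.~3]{AIM}. Thus, for some $\beta\in(0,1]$ common to all sides,
\begin{equation}\label{holder}
|w-w'|^{1/\beta}\ole|\tau(w)-\tau(w')|\ole|w-w'|^{\beta},
\quad |w|,|w'|\le2,
\end{equation}
and
\begin{equation}\label{qs}
|\tau(w)-\tau(w')|\ole|\tau(w)-\tau(w'')|
\quad\mbox{if }\ |w-w'|\le|w-w''|.
\end{equation}

Markov's inequality, in the form proved by Pommerenke \cite{Po} for
every nondegenerate continuum, says that
\begin{equation}\label{markov}
\|Q'\|_\infty\le Mn^2\|Q\|_\infty
\end{equation}
for all polynomials $Q$ of degree at most $n$, where $M$ depends only on
the capacity of $\ov G$. Finally, if $h$ is positive and harmonic in a
domain $V$, then Harnack's inequality in the largest disk about $w$
gives
\begin{equation}\label{harnack}
|\nabla h(w)|\le\frac{2h(w)}{d(w,\partial V)},\quad w\in V.
\end{equation}

We begin with a Nikolskii-type inequality. Since the exponent is
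immaterial, the usual derivation from Markov's inequality suffices.

\begin{lem}\label{lem3}
There is $A>0$ such that $\|K_n\|_\infty\ole n^A$, $n\in\N$.
\end{lem}

\begin{proof}
Let $|K_n(\zeta)|=\|K_n\|_\infty$, where $\zeta$ lies on a side
$\ell=\tau([-1,1])$. Taylor's formula and repeated use of (\ref{markov})
show that
$$|K_n(z)-K_n(\zeta)|\le
\left(e^{Mn^2|z-\zeta|}-1\right)\|K_n\|_\infty,\quad z\in\C.$$
Hence $|K_n|\ge\|K_n\|_\infty/2$ on the disk $E:=\{|z-\zeta|<\rho\}$,
where $\rho:=c/n^2$ and $c$ is small.

Choose a point $\tau(t)\in\ell$ within $\rho/2$ of $\zeta$ and at
distance at least $\rho/4$ from both ends of $\ell$. Then
$d(\tau(t),L\setminus\ell)\oge\rho^P$, by (\ref{cusp}) near the ends and
by compactness elsewhere. By (\ref{holder}), a disk with center $t$ and
radius $c\rho^{P/\beta}$ is mapped by $\tau$ into $E$, and its image
misses $L\setminus\ell$. The images of its open upper and lower halves
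are connected and miss $L$. Since $\tau(t)\in\partial G$, one of them
lies in $G$. By (\ref{holder}) again, this image contains a disk of
radius $c\rho^{P/\beta^2}$. Integrating over that disk, we get
$1=\|K_n\|_2\oge\rho^{P/\beta^2}\|K_n\|_\infty$.
\end{proof}

\medskip\noindent{\bf Proof of Lemma \ref{lem1}.}
Let $\ell=\tau([-1,1])$. We claim that all points of $G$ sufficiently
close to $\ell$ lie in $\tau(D)$. This requires proof only near the ends
of $\ell$, say near $\tau(1)=0$. If $z=x+iy\in G$ is close to $0$, then
by continuity there is a point $\tau(t)\in N$, $0<t<1$, with real part
$x$. Since $1$ is the point of $\partial D$ nearest to $t$, we have by
(\ref{qs}), (\ref{cusp}) and (\ref{horn}) that
$$d(\tau(t),\partial\tau(D))\oge|\tau(t)-\tau(1)|\ge x,
\quad\mbox{while}\quad |z-\tau(t)|\le2c_2x^p.$$
As $p>1$, it follows that $z\in\tau(D)$ for small $x$.

Write $\varphi(\ell)=\{R_0e^{i\theta}:\theta_1\le\theta\le\theta_2\}$,
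and for small $\eps>0$ put
$$U:=\psi\left(\{se^{i\theta}:\ R_0-\eps<s<R_0,\
\theta_1-\eps<\theta<\theta_2+\eps\}\right).$$
This Jordan domain contains all points of $G$ near $\ell$, it shrinks to
$\ell$ as $\eps\to0$, and $z_0\notin\ov U$. By the claim, we can fix
$\eps$ so that $U\subset\tau(D)\setminus\ell$. Being connected,
$\tau^{-1}(U)$ then lies in the upper or in the lower half of $D$. We
assume the former, replacing $\tau(w)$ by $\tau(-w)$ if necessary. Let
$$V:=\{w\in D:\ 0<\Im\,w<a\}.$$
If $a$ is small, then the points $\tau(\ov w)$, $w\in V$, are close to
$\ell$ but not in $U$, so they are not in $G$. They form an open set,
and therefore lie in $\Omega$. We now decrease $\eps$ so that
$U\subset\tau(V)$, and define
$$z^*:=\tau\left(\ov{\tau^{-1}(z)}\right),\quad z\in\ov U.$$

Only (\ref{green}) remains to be checked. The function
$h(w):=\log|\Phi(\tau(\ov w))|$ is positive and harmonic in $V$. Fix
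$w_0\in V$, and set $\delta(w):=d(w,\partial V)\le1$ for $w\in V$. Since
$V$ is convex,
$$\delta((1-s)w+sw_0)\ge(1-s)\delta(w)+s\delta(w_0)\oge\delta(w)+s,
\quad 0\le s\le1.$$
Integrating the bound (\ref{harnack}) for $|\nabla\log h|$ along
$[w,w_0]$, we obtain
$$\log\frac{h(w_0)}{h(w)}\le C\int_0^1\frac{ds}{\delta(w)+s}
\le C\log\frac{2}{\delta(w)}.$$
Thus $h(w)\oge\delta(w)^C$. If $z=\tau(w)\in U$, then
$d(z,\partial U)\le d(z,\tau(\partial V))\ole\delta(w)^\beta$ by
(\ref{holder}), and (\ref{green}) follows with $b=C/\beta$.
\hfill\qed

\medskip\noindent{\bf Proof of Lemma \ref{lem2}.}
For small $\eps$, the connected set
$\{z\in G:|\varphi(z)-\varphi(0)|<\eps\}$ lies in $N$. It has points with
$y>0$ and with $y<0$, by (\ref{cusp}), so it meets the axis. Hence the
connected set $\{z\in N:x>0,\ |y|<c_1x^P\}$, which misses $L$, lies in
$G$. This shows that $x\in G$ and $d(x,L)\oge x^P$ for small $x>0$.

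By (\ref{horn}), we have $|\arg z|\le c_2|z|^{2\alpha}$ for
$z\in\ov G\cap N$, $z\ne0$. Therefore
$z^{-\alpha}=|z|^{-\alpha}+O(|z|^\alpha)$ for these $z$, and the harmonic
function $u(z):=\Re\exp(-z^{-\alpha})$ satisfies
$$\tfrac12\exp(-|z|^{-\alpha})\le u(z)\le2\exp(-|z|^{-\alpha}),
\quad z\in\ov G,\ 0<|z|\le\rho,$$
for a small fixed $\rho<|z_0|$. The Green function
$g:=\log(R_0/|\varphi|)$ vanishes on $L$ and is bounded on
$\ov G\cap\{|z|=\rho\}$. Thus $g\ole u$ on the boundary of
$G\cap\{|z|<\rho\}$, where we put $u(0):=0$. By the maximum principle,
the same holds inside. Now (\ref{harnack}) gives, for small $x>0$,
$$|\varphi'(x)|=|\varphi(x)|\,|\nabla g(x)|\ole x^{-P}\exp(-x^{-\alpha})
\ole\exp(-x^{-\alpha}/2),$$
as required.
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm2}.}
The Cauchy transform
$$H_n(\zeta):=\iint_G\frac{\ov{K_n(z)}}{\zeta-z}\,dxdy$$
is analytic in $\Omega$. Since $1/|z|$ is locally integrable, $H_n$ is
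continuous in $\C$ and $|H_n|\ole\|K_n\|_\infty\ole n^A$. Expanding the
kernel in powers of $z/\zeta$ and using orthogonality, we see that
$H_n(\zeta)=O(|\zeta|^{-n-1})$ at infinity. The maximum principle for
$H_n\Phi^n$ yields
\begin{equation}\label{schwarz}
|H_n(\zeta)|\ole n^A|\Phi(\zeta)|^{-n},\quad\zeta\in\Omega.
\end{equation}

By the residue theorem,
$$\varphi'(z)=\frac1{2\pi i}\int_{|\xi|=R_0}\frac{d\xi}{\psi(\xi)-z},
\quad z\in G.$$
We insert this into (\ref{coef}). The resulting integral converges
absolutely, and Fubini's theorem gives
\begin{equation}\label{rep}
\pi R_0^2\,\ov{K_n(z_0)}=\frac1{2\pi i}\sum_\ell J_\ell,
\qquad J_\ell:=\int_{\varphi(\ell)}H_n(\psi(\xi))\,d\xi,
\end{equation}
where the sum is over the sides of $G$.

Fix a side $\ell$, and take $U$ from Lemma \ref{lem1}. By Lemma
\ref{lem2}, $U$ contains initial segments of the axes at both ends of
$\ell$. Hence we can join these ends by a polygonal crosscut $\gamma$ of
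$U$, independent of $n$, that begins and ends along the axes. The
derivative $\varphi'$ is bounded on $\gamma$ by (\ref{flat}), so that
$\varphi(\gamma)$ is rectifiable. The function
$$F(\xi):=\ov{H_n(\psi(\xi)^*)}$$
is analytic in $\varphi(U)$ and continuous on its closure, which does
not contain $0$. On $\varphi(\ell)$ we have $F=\ov{H_n\circ\psi}$ and
$d\ov\xi=-R_0^2\,\xi^{-2}d\xi$. Cauchy's theorem for the rectifiable
Jordan curve $\varphi(\ell\cup\gamma)$ shows that
$$\ov{J_\ell}=-R_0^2\int_{\varphi(\ell)}\frac{F(\xi)}{\xi^2}\,d\xi
=-R_0^2\int_{\varphi(\gamma)}\frac{F(\xi)}{\xi^2}\,d\xi.$$
Consequently, by (\ref{schwarz}),
\begin{equation}\label{J}
|J_\ell|\ole n^A\int_\gamma|\Phi(z^*)|^{-n}\,|\varphi'(z)|\,|dz|.
\end{equation}

Set $r:=\alpha/(\alpha+Pb)\in(0,1)$. On sufficiently short end segments
of $\gamma$ we have $d(x,\partial U)\oge x^P$, because $U$ coincides with
$G$ near the ends of $\ell$. By (\ref{green}) and (\ref{flat}), the
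integrand in (\ref{J}) is there at most
$$C\exp\left(-c\left(nx^{Pb}+x^{-\alpha}\right)\right)\le C\exp(-cn^r).$$
Indeed, $nx^{Pb}\ge n^r$ if $x\ge n^{-r/\alpha}$, and $x^{-\alpha}\ge n^r$
otherwise. The rest of $\gamma$ lies in a compact subset of $U$, where
the integrand is at most $Ce^{-cn}$. Thus $|J_\ell|\ole n^A\exp(-cn^r)$,
and (\ref{decay}) follows from (\ref{rep}) after decreasing $c$.
\hfill\qed

\medskip\noindent{\bf Proof of Theorem \ref{thm1}.}
Cauchy's estimate and (\ref{holder}) give
$|\tau'(t)|\ole(1-|t|)^{\beta-1}$ on $(-1,1)$, so $L$ is rectifiable.
Integrating $K_k$ from $z_0$ to a nearest point of $L$ and then along
$L$, we obtain from the maximum principle and Lemma \ref{lem3} that
$$\|I_k\|_\infty\ole\|K_k\|_\infty\ole k^A,\quad k\in\N.$$
By Theorem \ref{thm2}, both infinite series in (\ref{series}) are
bounded on $G$, and their tails from $k=n$ on are uniformly bounded by
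$$C\sum_{k=n}^\infty k^Ae^{-ck^r}
\le Ce^{-cn^r/2}\sum_{k=1}^\infty k^Ae^{-ck^r/2}\ole e^{-cn^r/2}.$$
The denominators in (\ref{series}) are at least $|K_0(z_0)|^2>0$. Hence
$\|\varphi-B_n\|_\infty\ole e^{-cn^r/2}$, which is (\ref{main}) with
$q=e^{-c/2}$.
\hfill\qed

\end{document}
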